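\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\T}{\mathsf T}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title{An explicit barrier for the logarithmic delay\\
in spatially periodic lattice Fisher--KPP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider $u_t=\Delta_{\Z^d}u+F(x,u)$ on $\Z^d$, $d\geq2$, where $F$ is a
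periodic Fisher--KPP reaction and the initial datum has finite support. Hu and
Wang recently proved an upper bound for $u$ with the logarithmic delay, uniformly
in the direction, together with the decay of a weighted mass. We give a short
proof of their theorem. It compares $u$ with one explicit function and uses
Taylor's formula and the maximum principle in place of kernel and random-walk
estimates. Reversing two signs in this function leads to the matching lower
bound in every direction and for every periodic growth rate, which Hu and Wang
conjectured. As a consequence, their axial front selection theorem also holds in
every direction.
\end{abstract}

\section{Introduction and main results}\label{sec:introduction}
Let $d\geq2$. This paper concerns the front that a spatially periodic
Fisher--KPP equation on $\Z^d$ develops from finitely supported data. Our main
purpose is a short proof of the directional logarithmic upper bound of Hu and
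Wang \cite[Theorem~1.1]{HW}, with all three of its assertions and under the same
hypotheses. The proof is complete at the end of Section~\ref{sec:upper}. The
last two sections use the same construction to extend the axial results of
\cite{HW} to all directions.

The equation goes back to Fisher \cite{Fisher} and to Kolmogorov, Petrovskii and
Piskunov \cite{KPP}. Spreading speeds were determined by Aronson and Weinberger
\cite{AW} in homogeneous media, and by Freidlin and G\"artner \cite{FG} and
Weinberger \cite{Weinberger} in periodic media. Bramson \cite{Bramson} showed
that on the line the front lags behind linear motion by a multiple of $\log t$,
and G\"artner \cite{Gartner} found the lag in $\R^d$.

Hamel, Nolen, Roquejoffre and Ryzhik derived the lag from a linear Dirichlet
problem on a moving half-line, in homogeneous \cite{HNRRShort} and in periodic
\cite{HNRRPeriodic} media. Shabani \cite{Shabani} treated periodic media in
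$\R^d$, and Roquejoffre and Zhang \cite{RZ} treated nonlocal diffusion in $\R^d$.
For homogeneous lattices, the delay is due to Besse, Faye, Roquejoffre and Zhang
\cite{BFRZ} on $\Z$. On $\Z^d$, Hu \cite{Hu} obtained the upper bound in all
directions and the lower bound on the axes. The paper \cite{HW} carries the
method of \cite{Hu} over to periodic reactions.

Fix a period lattice $\Gamma=L_1\Z\times\cdots\times L_d\Z$ with cell
$\mathcal C=\prod_i\{0,\ldots,L_i-1\}$. We write
$\Delta f(x)=\sum_{|b|=1}(f(x+b)-f(x))$, where $b$ runs over the $2d$ unit
vectors of $\Z^d$, and study
\begin{equation}\label{eq:main}
 u_t=\Delta u+F(x,u)\text{ for }t>0,\ x\in\Z^d,\qquad u(0,\cdot)=u_0.
\end{equation}
The reaction is $\Gamma$-periodic in $x$, and
\begin{gather}
\begin{gathered}
 F(x,\cdot)\in C^2([0,1]),\qquad F(x,0)=F(x,1)=0,\qquad F_s(x,1)<0,\\
 0<F(x,s)\leq a(x)s\text{ for }0<s<1,\qquad a(x):=F_s(x,0)>0,
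\end{gathered}\label{eq:kpp}\\
 0\leq u_0\leq1,\qquad u_0\not\equiv0,\qquad \supp u_0\text{ is finite}.
 \label{eq:u0}
\end{gather}
For $p\in\R^d$, let $B_p$ act on $\Gamma$-periodic functions by
\[
 (B_p\phi)(x)=\sum_{|b|=1}\bigl(\ee^{-p\cdot b}\phi(x+b)-\phi(x)\bigr)+a(x)\phi(x).
\]
By the Perron--Frobenius theorem \cite{Seneta}, $B_p$ has a simple principal
eigenvalue $H(p)$ with positive right and left eigenvectors $\phi_p$ and
$\phi_p^*$. We normalize them by
$\sum_{\mathcal C}\phi_p=\sum_{\mathcal C}\phi_p\phi_p^*=1$. Let
$\mathcal I(v)=\sup_p\{p\cdot v-H(p)\}$. For $e\in\mathbb S^{d-1}$, let $w(e)$
be the positive root of $\mathcal I(w(e)e)=0$, and put
\[
 v_e=w(e)e,\qquad p_e=\nabla\mathcal I(v_e),\qquad
 \alpha_e=p_e\cdot e,\qquad \kappa=d/2+1.
\]
Lemma~\ref{lem:geometry} justifies these definitions. The expected front
position and the moving coordinate are
\[
 m_e(t)=w(e)t-\frac{d+2}{2\alpha_e}\log t,\qquad
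 z_e(t,x)=p_e\cdot x-tH(p_e)+\kappa\log t=p_e\cdot(x-m_e(t)e).
\]

\begin{theorem}[{\cite[Theorem~1.1]{HW}}]\label{thm:upper}
Assume \eqref{eq:kpp}--\eqref{eq:u0}. There are $t_0\geq1$ and $C\geq1$ such that
the following hold for all $e\in\mathbb S^{d-1}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $t\geq t_0$ and $z_e(t,x)\geq0$, then
$u(t,x)\leq C(1+z_e(t,x))\ee^{-z_e(t,x)}$.
\item Given $\theta\in(0,1)$ and $\rho\geq0$, there is $C_{\theta,\rho}$,
independent of $e$, such that $u(t,x)<\theta$ if $t\geq t_0$,
$|x-re|\leq\rho$, $r\geq0$ and $r\geq m_e(t)+C_{\theta,\rho}$.
\item For all $t\geq0$,
\[
 \sum_{x\in\Z^d}\phi_{p_e}^*(x)\ee^{p_e\cdot x-tH(p_e)}u(t,x)\leq C(1+t)^{-1/2}.
\]
\end{enumerate}
\end{theorem}

The next theorem shows that (i) and (ii) are sharp in every direction.

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:kpp}--\eqref{eq:u0}, and fix $A\geq0$ and $\theta\in(0,1)$.
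There are positive constants $c_A,T_A,C_{\theta,A},T_{\theta,A}$ such that the
following hold for all $e\in\mathbb S^{d-1}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $t\geq T_A$, $z_e(t,x)\geq0$ and $|x-tv_e|\leq A\sqrt t$, then
$u(t,x)\geq c_A(1+z_e(t,x))\ee^{-z_e(t,x)}$.
\item If $t\geq T_{\theta,A}$, $z_e(t,x)\leq-C_{\theta,A}$ and
$|x-re|\leq A\sqrt{1+r}$ for some $r\geq0$, then $u(t,x)\geq\theta$.
\end{enumerate}
\end{theorem}

Apply Theorem~\ref{thm:lower}(ii) at a site nearest to $(m_e(t)-C)e$, with $C$
large. Together with Theorem~\ref{thm:upper}(ii), this gives, for
$\rho\geq\sqrt d$ and $t\to\infty$,
\[
 \sup\{x\cdot e:\ x\cdot e\geq0,\ |x-(x\cdot e)e|\leq\rho,\ u(t,x)\geq\theta\}
 =m_e(t)+O(1).
\]
This proves \cite[Conjecture~7.1]{HW}. Remark~\ref{rem:axial} recovers the axial
estimates \cite[Theorem~1.2]{HW}.

For the last result, put $\xi(t,x)=p_e\cdot x-tH(p_e)$. By a \emph{critical
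front} for $e$ we mean a solution $V:\R\times\Z^d\to(0,1)$ of
$V_t=\Delta V+F(x,V)$ such that $V(t,x)\to1$ as $t\to\infty$,
$V\leq C(1+\xi)\ee^{-\xi}$ on $\{\xi\geq0\}$ for some $C$, and
\begin{equation}\label{eq:pulsating}
 V\bigl(t+p_e\cdot\ell/H(p_e),x+\ell\bigr)=V(t,x)\text{ for }\ell\in\Gamma.
\end{equation}

\begin{theorem}\label{thm:selection}
Assume \eqref{eq:kpp}--\eqref{eq:u0}, and fix $e\in\mathbb S^{d-1}$. Exactly one
critical front $V_*$ for $e$ satisfies $V_*(0,0)=1/2$. There is a bounded
$\zeta\in C^\infty([2,\infty))$ with $\zeta'(t)\to0$ such that, with
$\tau(t)=m_e(t)/w(e)-\zeta(t)$,
\[
 |u(t,x)-V_*(\tau(t),x)|+|u_t(t,x)-(\partial_tV_*)(\tau(t),x)|\to0
 \text{ as }t\to\infty,
\]
uniformly for $x$ within any fixed distance of the ray $\{re:r\geq0\}$.
\end{theorem}

When $e=e_1$ and $a$ does not depend on $x_1$, this is \cite[Theorem~1.4]{HW},
written with a time shift. We neither use nor reprove the tail expansion
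\cite[Theorem~1.3(i)]{HW} or the arrival-time formulas \cite[Corollary~1.5]{HW}.

\paragraph{Comparison with earlier proofs.}
In \cite{HW}, Theorem~\ref{thm:upper} rests on Bloch--Fourier estimates and a
uniform central limit theorem for a tilted random walk, dyadic iterations for the
weighted mass and for a survival probability, and a stopping argument. The upper
bounds in \cite{BFRZ,HNRRPeriodic,RZ,Shabani} also start from sharp estimates
for solutions of a linear evolution problem. We replace all such estimates by a
supersolution which, up to periodic correctors, is
\[
 \phi_{p_e}(x)\,\ee^{-z_e}\bigl[t^{1/2}\psi(\eta)+t^{1/4}(g-K\psi)(\eta)+\Lambda\bigr].
\]
Here $\eta$ is a diffusive variable, $\psi$ and $g$ are the elementary functions
in \eqref{eq:profiles}, and $K,\Lambda$ are constants. The first term is the
dipole solution of the effective heat equation. The last term dominates $u$ at
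the boundary, even at large transverse distances, so each direction can be
treated by itself. All errors in the equation are $O(t^{-1}\ee^{-z_e})$, and the
middle term absorbs them. The mass estimate, which is an ingredient in
\cite{HW}, follows here by summation.

Several of the ideas are borrowed. The role of the dipole is explained in
\cite{HNRRShort}. Approximate solutions with periodic correctors, including the
corrector obtained by differentiating the principal eigenfunction, appear in
\cite{HNRRPeriodic}. For homogeneous continuous equations, barriers obtained by
perturbing a self-similar profile are used in \cite{AGX,NRR,RRR}. Adding a
strict supersolution to absorb Taylor errors is also a known device for random
walks; see \cite{DW}. Our contribution is the particular barrier above, which
handles the lattice, the periodicity and the transverse variables together.

Section~\ref{sec:spectral} treats $H$ and the effective heat equation.
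Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:profiles} prove
Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:selection},
respectively. No result of \cite{Hu,HW} is used.

\section{The periodic principal eigenvalue and approximate solutions}
\label{sec:spectral}
We recall the comparison principle, prove the required properties of $H$, and
then transfer functions from the effective heat equation to the lattice.
Constants $c,C>0$ may depend on $d,\Gamma,F,u_0$. In
Sections~\ref{sec:spectral}--\ref{sec:lower}, all constants and time thresholds
are independent of $e$.

Let $D:[t_1,t_2]\times\Z^d\to\R$ be bounded below and Lipschitz in $t$ at each
site, and let $D_t\geq\Delta D+\mu(t,x)D$ almost everywhere, with $\mu$ bounded.
If $D(t_1,\cdot)\geq0$, then $D\geq0$. This comparison principle follows from
Gronwall's inequality for $\sup_x\max\{-D(t,x),0\}$. Together with Picard
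iteration in $\ell^\infty(\Z^d)$, it gives a unique global solution
$0\leq u\leq1$ of \eqref{eq:main}. Put
\[
 \cL=\partial_t-\Delta-a(x),\qquad E_q(t,x)=\phi_q(x)\ee^{-q\cdot x+tH(q)}.
\]
Then $\cL u\leq0$, and $\cL E_q=0$ for every $q\in\R^d$. Since the eigenvalue is
simple, $H(q)$, $\phi_q$ and $\phi_q^*$ are smooth in $q$
\cite[Chapter~II]{Kato}.

\begin{lemma}\label{lem:geometry}
The Hessian of $H$ is positive definite. The quantities $w(e)$, $|p_e|$ and
$\alpha_e$ are well defined and lie between two positive constants. Moreover,
$\nabla H(p_e)=v_e$ and $H(p_e)=p_e\cdot v_e=\alpha_ew(e)$.
\end{lemma}
\begin{proof}
With $l=\log\phi_p$, the eigenvalue equation reads
\[
 H(p)=a(x)-2d+\sum_{|b|=1}J(x,b),\qquad J(x,b)=\ee^{l(x+b)-l(x)-p\cdot b}.
\]
At a minimum point of $l$ it gives $H(p)\geq\min a+2\sum_i(\cosh p_i-1)$. Thus
$H$ is positive and superlinear. Let primes denote derivatives in $p$ along a
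unit vector $n$. For every $x$,
\[
 H''=\sum_{|b|=1}J(x,b)
 \Bigl[\bigl(l'(x+b)-l'(x)-n\cdot b\bigr)^2+l''(x+b)-l''(x)\Bigr].
\]
Suppose $H''\leq0$. At a minimum point $x$ of the periodic function $l''$, all
the squares then vanish and all neighbors of $x$ are minimum points. By
connectedness, $l'(x)-n\cdot x$ is constant on $\Z^d$. This is impossible, since
$l'$ is periodic.

It follows that $\nabla H$ is a diffeomorphism of $\R^d$ with inverse
$\nabla\mathcal I$. The function $\mathcal I$ is convex,
$\mathcal I(0)=-\min H<0$, and $\mathcal I(v)\geq|v|-\max_{|p|=1}H(p)$. Hence
$\{\mathcal I=0\}$ is compact, avoids the origin, and meets each ray once. So
$w(e)$ is bounded above and below, and $p_e$ is bounded. Finally,
$0=\mathcal I(v_e)=p_e\cdot v_e-H(p_e)$ gives
$|p_e|\geq\alpha_e=H(p_e)/w(e)\geq c$.
\end{proof}

From now on we fix $e$ and write
\[
 p=p_e,\quad v=v_e,\quad h=H(p),\quad \phi=\phi_p,\quad
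 \Sigma=\nabla^2H(p),\quad y=x-tv,\quad z=z_e=p\cdot y+\kappa\log t.
\]
Because $p$ stays in a compact set, $\phi$, $\phi_p^*$ and the eigenvalues of
$\Sigma$ lie between two positive constants.

\begin{lemma}\label{lem:rough}
There is $C_0\geq1$ such that
\begin{equation}\label{eq:rough}
 \ee^{z}u(t,x)\leq C_0t^\kappa\ee^{-|y|/\sqrt t}\text{ for }t\geq1,\ x\in\Z^d.
\end{equation}
\end{lemma}
\begin{proof}
Since $\supp u_0$ is finite, comparison gives
\begin{equation}\label{eq:exponential}
 u\leq CE_q\text{ for all }q\text{ with }|q-p|\leq1.
\end{equation}
Take $q=p+n/\sqrt t$, where $|n|=1$ and $n\cdot y=|y|$. Taylor's formula for $H$
gives $-q\cdot x+tH(q)\leq-p\cdot y-|y|/\sqrt t+C$.
\end{proof}

Write $\phi_i=\partial_{p_i}\phi_p$ and
$\phi_{ij}=\partial_{p_i}\partial_{p_j}\phi_p$, and sum over repeated indices.
For a smooth function $f(t,y)$ of $t>0$ and $y\in\R^d$, define
\[
 (\T f)(t,x)=\ee^{-p\cdot y}\Bigl[\phi(x)f-\phi_i(x)\partial_if
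 +\tfrac12\phi_{ij}(x)\partial_{ij}f\Bigr](t,y),\qquad y=x-tv.
\]
Here $\partial_i$ and $\nabla$ act on $y$, and $f_t$ will denote the time
derivative at fixed $y$.

\begin{lemma}\label{lem:transfer}
For every smooth $f$,
\begin{equation}\label{eq:transfer}
 \Bigl|\ee^{p\cdot y}\cL\T f-\phi\bigl(f_t-\tfrac12\Sigma_{ij}\partial_{ij}f\bigr)\Bigr|
 \leq C\Bigl(|\nabla f_t|+|\nabla^2f_t|+\max_{|y'-y|\leq1}|\nabla^3f(t,y')|\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Differentiating $E_q$ at $q=p$ gives
\[
 E_p=\T1,\qquad -\partial_{q_i}E_q=\T y_i,\qquad
 \partial_{q_i}\partial_{q_j}E_q=\T(y_iy_j+t\Sigma_{ij}).
\]
All these functions are annihilated by $\cL$, and $\cL\T t=\cL(tE_p)=E_p$. Thus
the left side of \eqref{eq:transfer} vanishes on the span of $1,y_i,y_iy_j,t$.
Subtracting an element of this span from $f$ changes neither side. We may
therefore assume that $f$, $\nabla f$, $\nabla^2f$ and $f_t$ vanish at the point
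$(t,y)$ under consideration.

Then $\T f(t,x)=0$. Taylor's formula bounds $\ee^{p\cdot y}|\T f(t,x+b)|$, for
$|b|=1$, by a constant times the maximum in \eqref{eq:transfer}. Finally,
$\partial_t\T f=h\T f+\T(f_t-v\cdot\nabla f)$, and at $(t,x)$ only the terms
containing $\nabla f_t$, $\nabla^2f_t$ and $\nabla^3f$ remain.
\end{proof}

\section{The logarithmic upper bound}\label{sec:upper}
We construct the barrier in self-similar variables and compare it with $u$ at a
first contact point. Put $\sigma=(p\cdot\Sigma p)^{1/2}$. Complete $p/\sigma$ to
an orthonormal basis for the scalar product defined by $\Sigma$, and let $S$ be
the matrix with these rows, starting with $p/\sigma$. Then
$S\Sigma S^{\top}=I$, so $S$ and $S^{-1}$ are bounded uniformly in $e$. Define
\[
 \eta=t^{-1/2}\bigl(Sy+\sigma^{-1}\kappa(\log t)e_1\bigr),\qquad
 \br\eta=(1+|\eta|^2)^{1/2}.
\]
For $t\geq1$,
\begin{equation}\label{eq:eta}
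 z=\sigma\sqrt t\,\eta_1,\qquad c\br\eta\leq1+|y|/\sqrt t\leq C\br\eta.
\end{equation}
Let $\cM=-\frac12\Delta_\eta-\frac12\eta\cdot\nabla_\eta-\kappa$, where
$\Delta_\eta$ is the Laplacian on $\R^d$. Our profiles are
\begin{equation}\label{eq:profiles}
 \psi(\eta)=\eta_1\ee^{-|\eta|^2/2},\qquad G(\eta)=\br\eta^{-d-5},\qquad
 g(\eta)=(1-\ee^{-\eta_1})G(\eta).
\end{equation}

\begin{lemma}\label{lem:profiles}
One has $(\cM+\frac12)\psi=0$. There is $K>0$ such that
$(\cM+\frac14)(g-K\psi)\geq\frac12G$ on $\{\eta_1\geq0\}$.
\end{lemma}
\begin{proof}
The identity follows from $\Delta_\eta\psi=(|\eta|^2-d-2)\psi$ and
$\eta\cdot\nabla_\eta\psi=(1-|\eta|^2)\psi$. Next,
$-\eta\cdot\nabla_\eta G=(d+5)(1-\br\eta^{-2})G$ and
$|\Delta_\eta G|\leq C\br\eta^{-2}G$, so $2\cM G\geq(3-C\br\eta^{-2})G$. Put
$\gamma=1-\ee^{-\eta_1}$. For $\eta_1\geq0$ we have $-\gamma''=1-\gamma$,
$\eta_1\gamma'\leq\gamma$ and $\gamma'\partial_{\eta_1}G\leq0$. Hence
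\[
 2\cM g=2\gamma\cM G-(\gamma''+\eta_1\gamma')G-2\gamma'\partial_{\eta_1}G
 \geq G+(1-C\br\eta^{-2})\gamma G.
\]
The last term is negative only on a bounded set. On that set it is at least
$-K\psi/2$ for large $K$, because $\gamma\leq\eta_1$. Therefore
$(\cM+\frac14)(g-K\psi)=\cM g+\frac14g+\frac K4\psi\geq\frac12G$.
\end{proof}

For $\Lambda\geq1$, define
\begin{equation}\label{eq:barriers}
 \Psi^\pm=t^{1/2}\psi(\eta)\pm t^{1/4}(g-K\psi)(\eta),\qquad
 U^\pm=\T\bigl[t^{-\kappa}(\Psi^\pm\pm\Lambda)\bigr].
\end{equation}
Only $U^+$ is needed for Theorem~\ref{thm:upper}. Put $P=1+\sup_e|p_e|$. For
$t_0\geq2$, consider the following sets of points $(t,x)$:
\[
 \Pi=\{t\geq t_0,\ z>-P\},\qquad
 \Omega=\{t\geq t_0,\ z\geq0,\ |y|\leq\kappa\sqrt t\log t\}.
\]

\begin{lemma}\label{lem:barriers}
There is $C_1$, independent of $\Lambda$ and $t_0$, with the following property.
If $t_0$ is large enough, depending on $\Lambda$, then $\pm\cL U^\pm>0$ in
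$\Omega$, and in $\Pi$
\begin{equation}\label{eq:size}
 \bigl|\ee^zU^\pm/\phi-(\Psi^\pm\pm\Lambda)\bigr|\leq C_1,\qquad
 |\Psi^\pm|\leq C_1\min\{|z|,\sqrt t\,G(\eta)\}.
\end{equation}
\end{lemma}
\begin{proof}
Take $\sigma\sqrt{t_0}\geq2P$. Then $\eta_1\geq-1$ in $\Pi$, and also at the
points $y'$ in \eqref{eq:transfer}. On $\{\eta_1\geq-1\}$ we have
$|\psi|+|g|\leq C\min\{|\eta_1|,G\}$, which gives the second bound in
\eqref{eq:size}.

Let $f=t^{\beta-\kappa}k(\eta)$, where $(\beta,k)$ is $(\frac12,\psi)$,
$(\frac14,g-K\psi)$ or $(0,1)$. In each case $\br\eta|\nabla_\eta^jk|$ is bounded
on $\{\eta_1\geq-1\}$ for $j=1,2,3$. Each $y$-derivative produces a factor
$t^{-1/2}$, so $|\nabla f|+|\nabla^2f|\leq Ct^{-\kappa}$. Since
$\ee^{-p\cdot y}=t^\kappa\ee^{-z}$, this gives the first bound in
\eqref{eq:size}. Moreover,
\[
 f_t=t^{\beta-\kappa-1}\Bigl[(\beta-\kappa)k-\tfrac12\eta\cdot\nabla_\eta k
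 +\frac{\kappa}{\sigma\sqrt t}\,\partial_{\eta_1}k\Bigr],\qquad
 \Sigma_{ij}\partial_{ij}f=t^{\beta-\kappa-1}\Delta_\eta k.
\]
The right side of \eqref{eq:transfer} is thus $O(t^{\beta-\kappa-3/2})$. As
$\beta\leq\frac12$, Lemma~\ref{lem:transfer} yields
\[
 \cL\T f=\phi\,\ee^{-z}\bigl[t^{\beta-1}(\cM+\beta)k+O(t^{-1})\bigr].
\]
Adding the three contributions and using Lemma~\ref{lem:profiles}, we obtain
\[
 \pm\cL U^\pm\geq\phi\,\ee^{-z}\bigl[\tfrac12t^{-3/4}G(\eta)-C\Lambda t^{-1}\bigr]
 \text{ for }z\geq0.
\]
By \eqref{eq:eta}, $G(\eta)\geq c(\log t)^{-d-5}$ in $\Omega$. The bracket is
therefore positive in $\Omega$ when $t_0$ is large.
\end{proof}

\begin{lemma}\label{lem:contact}
Let $D:[t_0,\infty)\times\Z^d\to\R$ be $C^1$ in $t$. Suppose that $D>0$ in
$\Pi\setminus\Omega$ and in $\Omega\cap\{t=t_0\}$, and that $\cL D>0$ at every
zero of $D$ in $\Omega$. Then $D>0$ in $\Pi$.
\end{lemma}
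\begin{proof}
The set $\Omega\cap\{D\leq0\}$ is closed and involves finitely many sites on each
bounded time interval. If it is nonempty, it has a point $(t,x)$ with least
time, and $t>t_0$. At time $t$, the site $x$ and its neighbors satisfy
$z\geq-|p|>-P$. Hence $D>0$ at these sites at slightly earlier times. This gives
$D=0$, $D_t\leq0$ and $\Delta D\geq0$ at $(t,x)$, contrary to $\cL D(t,x)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\Lambda=1+C_1(1+P)$, and then $t_0\geq K^4$ as in
Lemma~\ref{lem:barriers}. For $t\geq t_0$ we have $\Psi^+\geq0$ if $z\geq0$, and
$\Psi^+\geq-C_1P$ if $-P<z<0$. By \eqref{eq:size}, $\ee^zU^+\geq\phi$ in $\Pi$.

On the other hand, $\ee^zu\leq C_0$ outside $\Omega$ for $t\geq t_0$. This
follows from $u\leq1$ if $z<0$, and from \eqref{eq:rough} if
$|y|>\kappa\sqrt t\log t$. At time $t_0$, \eqref{eq:rough} gives
$\ee^zu\leq C_0t_0^\kappa$. Choose $M$ with $M\phi>C_0t_0^\kappa$ for all $e$ and
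$x$. Since $\cL u\leq0<\cL U^+$ in $\Omega$, Lemma~\ref{lem:contact} applies to
$D=MU^+-u$. Thus $u<MU^+$ in $\Pi$. By \eqref{eq:size} and the bound outside
$\Omega$,
\begin{equation}\label{eq:upper}
 u(t,x)\leq C\ee^{-z}\bigl(1+\min\{|z|,\sqrt t\,G(\eta)\}\bigr)
 \text{ for }t\geq t_0,\ x\in\Z^d.
\end{equation}
This proves (i). Under the conditions of (ii),
$z=\alpha_e(r-m_e(t))+p\cdot(x-re)\geq cC_{\theta,\rho}-P\rho$, so (ii) follows
from (i) for large $C_{\theta,\rho}$.

The sum in (iii) is at most $Ct^{-\kappa}\sum_x\ee^zu$. For $t\geq t_0$, use
\eqref{eq:upper} where $|y|\leq\kappa\sqrt t\log t$ and \eqref{eq:rough}
elsewhere. A ball of radius $R\sqrt t$, $R\geq1$, contains at most $CR^dt^{d/2}$
sites, so $\sum_xG(\eta)\leq Ct^{d/2}$ and
\[
 \sum_x\ee^zu\leq Ct^{d/2}\Bigl[(\log t)^d+\sqrt t
 +\sum_{j\geq0}(\kappa\log t+j+1)^d\ee^{-j}\Bigr]\leq Ct^{(d+1)/2}.
\]
Since $\kappa=(d+2)/2$, this proves (iii) for $t\geq t_0$. For $0\leq t\leq t_0$,
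use \eqref{eq:exponential} with $q=p+n$, where $|n|=1$ and $n\cdot x=|x|$. It
gives $\ee^{p\cdot x}u\leq C\ee^{-|x|}$, so the sum is bounded.
\end{proof}

\section{The lower bound for general periodic growth}\label{sec:lower}
We use $U^-$ and absorb the nonlinear term by a faster exponential. This is a
classical device for monostable fronts, also used in \cite[Lemma~4.7]{HW}.

We first record a Harnack-type inequality. Put $L=\max|F_s|$. If $D\geq0$ and
$D_t\geq\Delta D-LD$, then
\begin{equation}\label{eq:harnack}
 D(t+s,x)\geq\ee^{-(2d+L)s}\frac{s^k}{k!}D(t,x')
 \text{ for }s>0,\quad k=|x-x'|_1.
\end{equation}
Indeed, $\ee^{(2d+L)t}D$ is nondecreasing, and its time derivative at a site is
at least its value at any neighbor. Integrate successively along a shortest path
from $x'$ to $x$. The inequality applies to the difference of any two ordered
$[0,1]$-valued solutions. In particular, $0<u<1$ for $t>0$.

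The next lemma is the hair-trigger effect of \cite{AW}; compare
\cite[Lemma~4.9]{HW}.

\begin{lemma}\label{lem:growth}
For $\delta,\theta\in(0,1)$ there is $s_*$ with the following property. If a
$[0,1]$-valued solution $V$ satisfies $V(t_1,x_1)\geq\delta$, then
$V(t,x_1)\geq\theta$ for all $t\geq t_1+s_*$.
\end{lemma}
\begin{proof}
Choose $\mu>0$ with $F(x,s)\geq2\mu s$ on $[0,\theta]$. Let
$\varphi(x)=\prod_i\cos(\pi x_i/(2k))$ for $|x|_\infty\leq k$, and $\varphi=0$
elsewhere. For a large integer $k$,
$\Delta\varphi\geq-2d(1-\cos(\pi/(2k)))\varphi\geq-\mu\varphi$. By
\eqref{eq:harnack}, $V(t_1+1,\cdot)\geq\varepsilon\varphi(\cdot-x_1)$ with
$\varepsilon=\varepsilon(\delta,k)>0$. Now compare $V$ with the subsolution
$\min\{\theta,\varepsilon\ee^{\mu(t-t_1-1)}\}\varphi(x-x_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:geometry},
$\nu:=H(\frac32p)-\frac32h=H(\frac32p)-H(p)-\frac12p\cdot\nabla H(p)\geq c$. The
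function $Z=\phi_{3p/2}\,\ee^{-3z/2}=t^{-3\kappa/2}\ee^{-\nu t}E_{3p/2}$
therefore satisfies
\[
 \cL Z=-\bigl(\nu+3\kappa/(2t)\bigr)Z\leq-c\,\ee^{-3z/2}.
\]
In $\Pi$ we have $\ee^zZ\leq C$. In $\Pi\setminus\Omega$ we also have
$\Psi^-\leq C$. Indeed, either $|z|<P$ and \eqref{eq:size} applies, or $z\geq0$
and $\br\eta\geq c\log t$, in which case $\Psi^-\leq(1+K)\sqrt t\,\psi\leq C$.
These constants do not depend on $\Lambda$ or $t_0$. By \eqref{eq:size}, we can
fix $\Lambda$ so that $U^-+Z<0$ in $\Pi\setminus\Omega$, with $t_0$ then given by
Lemma~\ref{lem:barriers}.

Let $D=u-\varepsilon(U^-+Z)$, which is positive in $\Pi\setminus\Omega$. The
sites of $\Omega\cap\{t=t_0\}$ lie in a ball independent of $e$, so $D>0$ there
for small $\varepsilon$. At a zero of $D$ in $\Omega$, \eqref{eq:size} gives
$u\leq C\varepsilon(1+z)\ee^{-z}$. Since $\cL u=F(x,u)-a(x)u\geq-Cu^2$, at such a
point
\[
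 \cL D\geq-C\varepsilon^2(1+z)^2\ee^{-2z}+c\,\varepsilon\ee^{-3z/2}>0
\]
if $\varepsilon$ is small. Lemma~\ref{lem:contact} gives $u\geq\varepsilon U^-$
in $\Pi$. Using $g\leq\eta_1$ and \eqref{eq:size}, we conclude that
\[
 u\geq\varepsilon\phi\,\ee^{-z}
 \Bigl[\frac z\sigma\bigl(\ee^{-|\eta|^2/2}-t^{-1/4}\bigr)-C\Bigr]
 \text{ for }t\geq t_0,\ z\geq0.
\]

In the rest of the proof, constants may depend on $A$. If
$|y|\leq(A+1)\sqrt t$, then $\eta$ is bounded. Hence there is $z_A\geq1$ such
that $u\geq cz\ee^{-z}$ at such points when $z\geq z_A$ and $t$ is large. Choose
$b\in\Z^d$ with $|b|\leq C$ and $p\cdot b\geq z_A+\kappa$. If $(t,x)$ is as in
(i) and $t$ is large, then
\[
 z(t,x)+z_A\leq z(t-1,x+b)\leq z(t,x)+C,
\]
and the preceding bound applies at $(t-1,x+b)$. Now \eqref{eq:harnack} gives (i).

For (ii), fix $s_0\geq1$ such that $s\mapsto hs-\kappa\log s$ has slope in
$[h/2,h]$ on $[s_0,\infty)$. Let $|x-re|\leq A\sqrt{1+r}$ with $r$ large. Then
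$p\cdot x=\alpha_er+O(\sqrt r)$, so $z(s,x)=0$ at a time
$s=r/w(e)+O(\sqrt r)\geq s_0$. At that time $|x-sv|\leq A'\sqrt s$, with
$A'=A'(A)$, and (i) gives $u(s,x)\geq c_{A'}$. If $t\geq s_0$ and
$z(t,x)\leq-C_{\theta,A}$, then $t\geq s+C_{\theta,A}/h$. For large
$C_{\theta,A}$, Lemma~\ref{lem:growth} gives $u(t,x)\geq\theta$. Bounded values
of $r$ involve a finite set of sites independent of $e$. There we apply
Lemma~\ref{lem:growth} with $t_1=1$.
\end{proof}

\begin{remark}\label{rem:axial}
Suppose that $a$ does not depend on $x_1$. Then $\phi_{(0,p')}$ does not depend
on $x_1$, and $H(p_1,p')=2(\cosh p_1-1)+H(0,p')$. The last term is even in $p'$,
because $B_p^\top=B_{-p}$. Let $\lambda_*>0$ minimize $H(\lambda e_1)/\lambda$,
and put $c_*=2\sinh\lambda_*$. Then $\nabla H(\lambda_*e_1)=c_*e_1$ and
$H(\lambda_*e_1)=\lambda_*c_*$. Hence $p_{e_1}=\lambda_*e_1$, $w(e_1)=c_*$ and
$z_{e_1}=\lambda_*(x_1-m_{e_1}(t))$. The position and cross-section estimates
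\cite[Theorem~1.2(i)--(ii)]{HW} now follow from parts (ii) of
Theorems~\ref{thm:upper} and~\ref{thm:lower}. The leading-edge estimate
\cite[Theorem~1.2(iii)]{HW} follows from parts (i).
\end{remark}

\section{Pulsating fronts and profile selection}\label{sec:profiles}
We classify the local limits of $u$ by the sliding method, following
\cite{HNRRPeriodic} and \cite[Proposition~5.1]{HW}. A second sliding argument
gives uniqueness without the exact tail asymptotics used in \cite{HR,HW}.

Recall that $\xi=p\cdot x-ht$, and put $\omega(\xi)=(1+\xi_+)\ee^{-\xi_+}$. Let
$\cV$ be the set of solutions $V:\R\times\Z^d\to[0,1]$ such that $V/\omega(\xi)$
lies between two positive constants for all large $\xi$. Write
$V^s(t,x)=V(t+s,x)$. If $V\in\cV$, then Lemma~\ref{lem:growth} shows that
$V\to1$ uniformly as $\xi\to-\infty$. By \eqref{eq:harnack}, $0<V<1$ and
$c\,\omega(\xi)\leq V\leq C\omega(\xi)$ everywhere. The equation then gives
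$|V_t|\leq CV$.

Choose $\delta,\mu>0$ with $F_s\leq-\mu$ on $[1-\delta,1]$. We use three
observations, in which $V,W\in\cV$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{If $V\geq1-\delta$ on $\{\xi\leq-R\}$ and $W\leq V$ on
$\{-R\leq\xi\leq-R+P\}$, then $W\leq V$ on $\{\xi\leq-R\}$.} Indeed,
$N=(W-V)_+\mathbf 1_{\{\xi\leq-R\}}$ is Lipschitz in $t$ and satisfies
$N_t\leq\Delta N-\mu N$ almost everywhere. By comparison,
$N(t,\cdot)\leq\ee^{-\mu(t-s)}$ for every $s<t$.
\item \emph{Let $D\geq0$ on $\{-R-P\leq\xi\leq R'+P\}$ and $D>0$ on
$\{\xi=R'\}$. If $D_t\geq\Delta D-LD$ in the strip $\{-R\leq\xi\leq R'\}$, then
$D>0$ in the strip.} Indeed, every site enters the strip through $\xi=R'$, and
$D_t\geq-(2d+L)D$ while it stays there.
\item Say that $W$ \emph{touches} $V$ if $W\leq V$ and $W/V\to1$ along a sequence
$(t_k,x_k)$ on which $\xi$ is bounded below. \emph{In that case $W/V\to1$ at
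$(t_k-s,x_k+b)$, locally uniformly in $s>0$ and $b\in\Z^d$.} This follows from
\eqref{eq:harnack} for $V-W$, since the values of $V$ at the two points are
comparable.
\end{enumerate}

\begin{proposition}\label{prop:rigidity}
The set $\cV$ is the set of critical fronts for $e$. Its elements are strictly
increasing in $t$, and any two of them differ by a time shift.
\end{proposition}
\begin{proof}
\emph{Step 1: sliding.} For $V,W\in\cV$, let
$s^*=\sup\{s:W^{s'}\leq V\text{ for all }s'\leq s\}$. Choose $R$ with
$V\geq1-\delta$ on $\{\xi\leq-R\}$. As $s\to-\infty$, $W^s/V\to0$ uniformly on
$\{\xi\geq-R\}$, so $s^*>-\infty$ by (a). As $s\to\infty$, $W^s\to1$ pointwise,
so $s^*<\infty$. Moreover, $W^{s^*}$ touches $V$. Otherwise
$\sup_{\xi\geq-R}W^{s^*}/V<1$, and $|W_t|\leq CW$ and (a) would allow us to
increase $s^*$.

\emph{Step 2: periodicity and monotonicity.} Let $\vartheta\in\R\times\Gamma$
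satisfy $\xi(\vartheta)>0$. We claim that $V(\cdot+\vartheta)$ does not touch
$V$. Otherwise fix an integer $m$, and put $X_k=(t_k-s,x_k)$ with $s$ large. Then
$\xi(X_k)\geq0$, and (c) applies at $X_k+j\vartheta$ for $0\leq j<m$. Multiplying
the $m$ ratios gives $V(X_k+m\vartheta)/V(X_k)\to1$. But this quotient is at most
$C\omega(m\xi(\vartheta))$, which is less than one for large $m$.

Apply Step 1 to $W(t,x)=V(t+p\cdot\ell/h,x+\ell)$, where $\ell\in\Gamma$. The
claim gives $s^*\geq0$, so $W\leq V$. Using also $-\ell$, we obtain
\eqref{eq:pulsating}. Hence $V$ is a critical front and depends only on $\xi$ and
$x\bmod\Gamma$. For $\ell=0$ and $\varepsilon>0$, we find that
$V^{-\varepsilon}\leq V$ without touching. Thus
\begin{equation}\label{eq:strict}
 \inf_{\xi\geq-R}V^\varepsilon/V>1\text{ for all }\varepsilon>0,\ R\in\R.
\end{equation}

\emph{Step 3: uniqueness.} Let $V,W\in\cV$. After a time shift, $W$ touches $V$.
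Fix $\varepsilon>0$. By (c) and \eqref{eq:pulsating}, there are arbitrarily large
$R'$ such that $W/V$ is as close to one as we wish on the whole slab
$\{R'\leq\xi\leq R'+P\}$. By \eqref{eq:strict} for $W$, we may then assume that
$W^\varepsilon>V$ on this slab. Choose $R>0$ with $W\geq1-\delta$ on
$\{\xi\leq-R\}$. The strip $\{-R\leq\xi\leq R'\}$ is compact modulo the
translations in \eqref{eq:pulsating}, so there is a least $s\geq\varepsilon$ with
$W^s\geq V$ on it. By monotonicity and (a), $W^s\geq V$ on $\{\xi\leq R'+P\}$. By
(b), the inequality is strict on the strip, which forces $s=\varepsilon$. Letting
$R'\to\infty$ and then $\varepsilon\to0$ gives $W\geq V$. Hence $W=V$.

\emph{Step 4: every critical front $V$ lies in $\cV$.} Only the lower bound is
needed. With the periodic function $\chi=-p_i\phi_i/\phi$, we have
$(\xi+\chi)E_p=-p\cdot\nabla_qE_q|_{q=p}$, which is annihilated by $\cL$. Choose
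$\beta>0$ with $\beta E_p(0,0)<V(0,0)$, and then $R>0$ with $\beta E_p\geq1$ on
$\{\xi\leq-R\}$. Put
\[
 Y=\bigl[\beta+\varepsilon(\xi+\chi+R+P+\max|\chi|)\bigr]E_p,
\]
with $\varepsilon>0$ so small that $Y(0,0)<V(0,0)$. Then $\cL Y=0$, and $Y>V$ on
$\{-R-P\leq\xi\leq-R\}$.

Suppose that $V\leq Y$ on a slab $\{R'\leq\xi\leq R'+P\}$ with $R'>0$. The
maximum $M$ of $V/Y$ on $\{-R-P\leq\xi\leq R'+P\}$ exceeds one, so it is attained
where $-R<\xi<R'$. This contradicts (b) for $D=MY-V$. Every such slab therefore
contains a point where $V>Y\geq c\,\omega(\xi)$. Given $(t,x)$ with $\xi\geq0$,
take $R'=\xi(t,x)+C$ with $C$ large, and move that point by \eqref{eq:pulsating}
so that its site lies in $x+\mathcal C$. Its time then lies in $[t-C',t-1]$ for a
fixed $C'$, and \eqref{eq:harnack} gives $V(t,x)\geq c\,\omega(\xi(t,x))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
For integers $n\geq2$, let $\ell_n\in\Gamma$ be nearest to $m_e(n)e$, and put
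$u_n(t,x)=u(n+t,\ell_n+x)$. Since $u_t$ is bounded, every subsequence of $(u_n)$
has a further subsequence that converges locally uniformly to a solution on
$\R\times\Z^d$. We have $z(n+t,\ell_n+x)=\xi(t,x)+z(n,\ell_n)+o(1)$, with
$z(n,\ell_n)$ bounded, and $|\ell_n-nv|=O(\log n)$. By
Theorems~\ref{thm:upper}(i) and~\ref{thm:lower}(i), all limits lie in $\cV$.
Proposition~\ref{prop:rigidity} now gives existence and uniqueness of $V_*$, and
every limit is a time shift of $V_*$.

Define $s_n$ by $V_*(s_n,0)=u_n(0,0)$. By the preceding compactness and strict
monotonicity, $(s_n)$ is bounded and
\begin{equation}\label{eq:local}
 u_n-V_*^{s_n}\to0\text{ locally uniformly.}
\end{equation}
Put $\tau_n=s_n+p\cdot\ell_n/h$. Evaluating \eqref{eq:local} at
$(1,\ell_{n+1}-\ell_n)$ and using \eqref{eq:pulsating} gives
\[
 V_*(s_{n+1},0)-V_*(s_{n+1}+1+\tau_n-\tau_{n+1},0)\to0.
\]
The arguments are bounded, so $\tau_{n+1}-\tau_n\to1$. Hence
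$\zeta_n=m_e(n)/w(e)-\tau_n$ is bounded and $\zeta_{n+1}-\zeta_n\to0$. For
$0\leq t\leq1$, set $\zeta(n+t)=\zeta_n+\varrho(t)(\zeta_{n+1}-\zeta_n)$, where
$\varrho$ is smooth, equal to $0$ near $0$ and equal to $1$ near $1$. Then
$\zeta$ is smooth and bounded, $\zeta'\to0$, and $\tau(n+t)=\tau_n+t+o(1)$.

Consider the sites within distance $\rho$ of the ray. For each $R$,
\eqref{eq:local} and \eqref{eq:pulsating} give $u(t,x)-V_*(\tau(t),x)\to0$
uniformly where $|z|\leq R$. For large $R$ and $t$, both functions are close to
$0$ where $z\geq R$ and close to $1$ where $z\leq-R$. This follows from
Theorems~\ref{thm:upper}(i) and~\ref{thm:lower}(ii) and from
$\xi(\tau(t),x)=z+h\zeta(t)$. The convergence is therefore uniform on these
sites. Convergence of the time derivatives follows from the equation and the same
statement with $\rho+1$ in place of $\rho$.
\end{proof}

\end{document}
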